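\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\numberwithin{equation}{section}

\begin{document}

\title[From figure-8 to figure-$\infty$ in the mKdV equation]{The exact transition from figure-8 to figure-$\infty$\\ for periodic traveling waves of the\\ modified Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the instability bands of all periodic traveling waves of cnoidal type in the focusing mKdV (modified Korteweg--de Vries) equation, with no restriction on the amplitude or the mean. Up to a scaling, the stability spectrum depends only on the elliptic modulus $k$. The bands change their shape at exactly two values of $k$: the known threshold $k_*\approx0.909$ of the co-periodic instability and a new threshold $k_{**}=\cos(\pi/12)\approx0.966$. They form a figure-$8$ for $k<k_*$, four loops for $k=k_*$, six loops for $k_*<k<k_{**}$, and a figure-$\infty$ for $k\geq k_{**}$. The co-periodic eigenvalue has the largest growth rate if and only if $k\geq k_{**}$. This proves, and makes exact, a scenario which Cui and Pelinovsky found numerically.
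\end{abstract}

\maketitle

\section{Introduction}

The unstable spectrum of a Stokes wave changes its shape as the wave steepens. At small amplitudes it contains a figure-$8$, which has been described rigorously \cite{BMV}. For steep waves, computations reveal a figure-$\infty$, and the fastest growing perturbation may have the same period as the wave \cite{DDLS}. The associated bifurcations near the origin of the spectral plane were recently analyzed in \cite{DMP}. Local analysis does not determine the shape of an entire band, nor the position of the most unstable mode on it.

The purpose of this paper is to answer both questions for the focusing mKdV equation
\begin{equation}\label{mkdv}
u_t+6u^2u_x+u_{xxx}=0,
\end{equation}
which Cui and Pelinovsky \cite{CP} proposed as a model of the same transition. A traveling wave $u=U(x-ct)$ satisfies
\begin{equation}\label{ode}
U''+2U^3-cU=b,\qquad (U')^2+U^4-cU^2-2bU=d,
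\end{equation}
with real constants $b$ and $d$. Its \emph{stability spectrum} is the set of $\Lambda\in\C$ for which
\begin{equation}\label{lin}
\Lambda v+v'''+6(U^2v)'-cv'=0
\end{equation}
has a nonzero solution $v\in L^\infty(\R)$. Periodic waves are of dnoidal type if all roots of the quartic $u^4-cu^2-2bu-d$ are real, and of \emph{cnoidal type} if two of them are not. Only the second family is considered here, since the first is the stable one \cite{CP,LS1,LS2}. It has three parameters $(b,c,d)$ and reduces to the rescaled waves $k\cn(x,k)$ when $b=0$.

We write $K$ and $E$ for the complete elliptic integrals of modulus $k$, and $k_*\approx0.909$ for the root of $K=2E$. The following is known.

\begin{itemize}
\item Waves of cnoidal type are modulationally unstable \cite{DO,BJK}. The wave $k\cn(x,k)$ becomes unstable to co-periodic perturbations at $k=k_*$ \cite{DK,NLP}. Co-periodic stability for $b\neq0$ was studied variationally in \cite{LP}.

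\item In the limit of small amplitudes, the figure-$8$ was described for generalized KdV equations in \cite{MR}.

\item Ling and Sun used theta functions to study spectral, subharmonic and orbital stability, for $b=0$ in \cite{LS1} and for the general waves in \cite{LS2}. In \cite{LS1} they obtained all solutions of \eqref{lin} from squared eigenfunctions, and distinguished two configurations of the Lax spectrum by the sign of $2E-K$.

\item Cui and Pelinovsky \cite{CP} proved instability under an assumption on the location of the Lax spectrum. They observed numerically that the figure-$8$ develops additional loops and later becomes a figure-$\infty$.
\end{itemize}

To our knowledge, this transformation has not been proved, and the point where the figure-$\infty$ appears has not been identified. Our main results are as follows.

\begin{itemize}
\item First, the stability spectrum of a wave of cnoidal type is $\mu^3\sigma_k$, where $\mu$ and $k$ are the scale and the modulus of the waveform \eqref{wave} below, and the set $\sigma_k$ depends only on $k$. The constant $b$ produces no new shapes.

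\item Second, the instability bands have exactly four shapes (Theorem \ref{thm-shape}). They are separated by $k_*$ and by
\begin{equation}\label{kss}
k_{**}=\cos\frac{\pi}{12}=\frac{\sqrt6+\sqrt2}{4}.
\end{equation}

\item Third, the co-periodic instability is dominant if and only if $k\geq k_{**}$ (Theorem \ref{thm-dom}). For $k_*<k<k_{**}$ it is present, but an oscillatory mode grows faster.
\end{itemize}

\begin{center}
\begin{tabular}{lll}
\hline
modulus & instability bands & largest growth rate\\
\hline
$0<k<k_*$ & figure-$8$ & one complex-conjugate pair\\
$k=k_*$ & four loops at the origin & one complex-conjugate pair\\
$k_*<k<k_{**}$ & figure-$\infty$ with four more loops & one complex-conjugate pair\\
$k_{**}\leq k<1$ & figure-$\infty$ & the real co-periodic eigenvalue\\
\hline
\end{tabular}
\end{center}
\medskip

Our starting point is standard. It consists of the squared eigenfunction relation \cite{DN,CP} and the description of the Lax spectrum by an elliptic integral, as in \cite{DS,LS1,LS2}. The spectral set that results is that of the one-gap Lam\'e operator with a rhombic lattice, whose topological types are discussed in \cite{HHV}. We include proofs of these preliminary facts in the form we need. We claim no novelty for them, for the instability itself, or for the value $k_*$.

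The classification rests on two further ingredients. The first is a monotonicity property of the complex band of the Lax spectrum, which implies that the growth rate has a single maximum along the band. The second is the fact that the three Floquet multipliers of \eqref{lin} have product one (see \cite{BHM} for the general Floquet theory of such problems). Combined with the first, it forces the self-intersections of the unstable bands onto the real axis, and it yields the value \eqref{kss}.

Section \ref{sec-wave} introduces the waveform and the normalized parameters. Section \ref{sec-floquet} computes the Floquet multipliers. Section \ref{sec-lax} locates the Lax spectrum and proves the monotonicity property. Section \ref{sec-stab} contains the main theorems, and Section \ref{sec-concl} concludes the paper.

\section{Waveform of cnoidal type}\label{sec-wave}

Assume throughout that $u^4-cu^2-2bu-d$ has two real roots $u_2<u_1$ and two complex roots $u_3=\bar u_4=\gamma+i\eta$ with $\eta>0$. The four roots sum to zero. We use the following explicit formulas from \cite{ChP}, which are also stated in \cite{CP}.

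\begin{proposition}\label{prop-wave}
Up to a translation, the solution of \eqref{ode} is
\begin{equation}\label{wave}
U(x)=u_2+\frac{(u_1-u_2)(1-\cn(\mu x,k))}{(\delta+1)+(\delta-1)\cn(\mu x,k)},
\end{equation}
where $\mu>0$, $k\in(0,1)$, and
$$
\delta=\frac{|u_1-u_3|}{|u_2-u_3|},\quad \mu^2=|u_1-u_3||u_2-u_3|,\quad 2k^2=1-\frac{(u_1-\gamma)(u_2-\gamma)+\eta^2}{\mu^2}.
$$
Its period is $L=4K/\mu$. The polynomial
$$
P(\lambda)=16\lambda^6-8c\lambda^4+(c^2+4d)\lambda^2-b^2
$$
has the roots $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$, where $2\lambda_1=u_1+u_2$, $2\lambda_2=u_1+u_3$, and $2\lambda_3=u_2+u_3$.
\end{proposition}

Set $k'=\sqrt{1-k^2}$ and
\begin{equation}\label{param}
\alpha=2k^2-1,\qquad \beta=2kk',\qquad w_\pm=\alpha\pm i\beta,\qquad a=1-\frac{2E}{K}.
\end{equation}
Note that $|w_\pm|=1$, and that $k=k_{**}$ is equivalent to $\alpha=\sqrt3/2$. We have $\lambda_1\in\R$, $\lambda_3=-\bar\lambda_2$, and
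$$
4(\lambda_2^2-\lambda_1^2)=(u_3-u_2)(u_1-u_4)=\mu^2w_+ .
$$
Indeed, the product in the middle has modulus $\mu^2$, real part $\mu^2\alpha$, and imaginary part $\eta(u_1-u_2)>0$. Therefore
\begin{equation}\label{wdef}
4P(\lambda)=\mu^6R(w),\qquad w=\frac{4(\lambda^2-\lambda_1^2)}{\mu^2},\qquad R(w)=w\left[(w-\alpha)^2+\beta^2\right].
\end{equation}
The cubic $R(w)=w^3-2\alpha w^2+w$ depends only on $k$. For real $w$ it has the sign of $w$.

\begin{proposition}\label{prop-ineq}
The number $a$ has the sign of $k-k_*$, and
\begin{equation}\label{ineq}
-1<a<\alpha<1,\qquad \alpha(1+a^2)>2a.
\end{equation}
\end{proposition}

\begin{proof}
The ratio $e=E/K$ decreases strictly from $1$ to $0$ as $k$ increases. This gives the first claim and $a>-1$. Since $\dn(K-x)=k'/\dn x$, we have
$$
2E=\int_0^K\left(\dn^2x+\frac{k'^2}{\dn^2x}\right)dx>2k'K,
$$
so that $e>k'$. Hence $\alpha-a=2(e-k'^2)>0$. Finally,
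$$
\alpha(1+a^2)-2a=4\left[k^2e^2-k'^2(1-e)^2\right]>0,
$$
because $(k+k')e>k'$.
\end{proof}

\section{Floquet multipliers for the periodic traveling waves}\label{sec-floquet}

After separation of variables, the Lax pair of \eqref{mkdv} becomes
\begin{equation}\label{lax}
\Psi'=\mathcal L\Psi,\qquad \mathcal A\Psi=\Omega\Psi,
\end{equation}
where
$$
\mathcal L=\begin{pmatrix}\lambda&U\\-U&-\lambda\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}-\lambda(4\lambda^2+2U^2-c)&-4\lambda^2U-2\lambda U'-b\\ 4\lambda^2U-2\lambda U'+b&\lambda(4\lambda^2+2U^2-c)\end{pmatrix}.
$$
Equations \eqref{ode} give $\mathcal A'=[\mathcal L,\mathcal A]$ and $\mathcal A^2=P(\lambda)I$. The \emph{Lax spectrum} is the set of $\lambda$ for which $\Psi'=\mathcal L\Psi$ has a nonzero bounded solution.

Let $F(x,\lambda)$ be the fundamental matrix with $F(0,\lambda)=I$, and let $T(\lambda)=F(L,\lambda)$. Then $\det T=1$ and $\mathcal A(x)F(x)=F(x)\mathcal A(0)$, so $T$ commutes with $\mathcal A(0)$. If $\Omega^2=P(\lambda)\neq0$, then $T$ acts on the line $\ker(\mathcal A(0)-\Omega I)$ as multiplication by a number $m(\lambda,\Omega)$, and $m(\lambda,-\Omega)=1/m(\lambda,\Omega)$. We denote the mean over a period by $\langle\cdot\rangle$.

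\begin{proposition}\label{prop-m}
Along any local branch of $\Omega=\sqrt{P(\lambda)}\neq0$,
\begin{equation}\label{dm}
\frac{d}{d\lambda}\log m=-\frac{L\lambda\left(4\lambda^2-c+2\langle U^2\rangle\right)}{\Omega}.
\end{equation}
If $P(\lambda)=0$, then both eigenvalues of $T(\lambda)$ have modulus one.
\end{proposition}

\begin{proof}
Let $\Pi(x)=\frac12(I+\mathcal A(x)/\Omega)$ be the spectral projection and $\Pi_0=\Pi(0)$. Then $T\Pi_0=\Pi_0T=m\Pi_0$ and $m=\tr(T\Pi_0)$. Differentiating $\Pi_0^2=\Pi_0$ gives
$$
\tr(T\partial_\lambda\Pi_0)=2m\tr(\Pi_0\partial_\lambda\Pi_0)=m\,\partial_\lambda\tr\Pi_0=0 .
$$
With $\sigma_3=\operatorname{diag}(1,-1)$, variation of constants gives $\partial_\lambda T=T\int_0^LF^{-1}\sigma_3F\,dx$. Hence
$$
\partial_\lambda m=m\int_0^L\tr(\sigma_3\Pi(x))\,dx=\frac m\Omega\int_0^L\mathcal A_{11}\,dx,
$$
which is \eqref{dm}.

If $P(\lambda)=0$ and $\lambda\neq0$, then $\mathcal A(0)$ is nilpotent. It is nonzero, since otherwise $\mathcal A\equiv0$ and $U$ would be constant. A $2\times2$ matrix commuting with it has a double eigenvalue, which for $T$ must be $\pm1$. If $\lambda=0$, then $T$ is a rotation.
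\end{proof}

Let $\mathcal D$ be the plane cut along $(-\infty,0]$ and along the two rays $\{\alpha+it:|t|\geq\beta\}$. On this simply connected domain define, with principal square roots,
\begin{equation}\label{Phi}
r(w)=\sqrt w\,\sqrt{(w-\alpha)^2+\beta^2},\qquad \Phi(w)=2K\int_0^w\frac{s-a}{r(s)}\,ds,
\end{equation}
and $\lambda(w)=\sqrt{\lambda_1^2+\mu^2w/4}$. These functions are holomorphic in $\mathcal D$, and $r$ and $\lambda$ do not vanish there.

\begin{proposition}\label{prop-Phi}
We have $\Phi(w_\pm)=\pm2\pi i$, $c-2\langle U^2\rangle=4\lambda_1^2+\mu^2a$, and
\begin{equation}\label{m2}
m\left(\lambda(w),\tfrac12\mu^3r(w)\right)^2=e^{-\Phi(w)},\qquad w\in\mathcal D.
\end{equation}
\end{proposition}

\begin{proof}
Define $\tilde a\in\R$ by $c-2\langle U^2\rangle=4\lambda_1^2+\mu^2\tilde a$, and let $\tilde\Phi$ be the integral in \eqref{Phi} with $a$ replaced by $\tilde a$. By \eqref{dm} and $L\mu=4K$, the left side of \eqref{m2} is a constant multiple of $e^{-\tilde\Phi(w)}$. For $w>0$ the multiplier $m$ is real, and $|m|\to1$ as $w\to0$ by Proposition \ref{prop-m}. So the constant is $1$. The same proposition gives $\re\tilde\Phi(w_+)=0$.

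We compute $\tilde\Phi(w_+)$ along $[0,1]$ followed by the unit circle. On $[0,1]$ put $w=\tan^2(\psi/2)$ and $\Delta=\sqrt{1-k^2\sin^2\psi}$. Then
$$
\frac{dw}{r}=\frac{d\psi}{\Delta},\qquad \frac{d}{d\psi}\left(2\Delta\tan\frac\psi2\right)=\frac{w-1+2\Delta^2}{\Delta},
$$
so that $\int_0^1(w-\tilde a)\,dw/r=2k'+K-2E-\tilde aK$. On the circle, $r(e^{i\psi})=e^{i\psi}\sqrt{2(\cos\psi-\alpha)}$. The substitution $\sin(\psi/2)=k'\sin t$ gives
$$
\int_0^{\arccos\alpha}\frac{i(e^{i\psi}-\tilde a)\,d\psi}{\sqrt{2(\cos\psi-\alpha)}}=-2k'+i\left[2E'-(1+\tilde a)K'\right],
$$
where $K'$ and $E'$ have modulus $k'$. The real part of the sum of the two integrals vanishes only for $\tilde a=a$. Legendre's relation then yields
$$
\Phi(w_+)=4i(KE'+EK'-KK')=2\pi i .
$$
The value at $w_-$ follows by conjugation.
\end{proof}

Consider the affine elliptic curve $\mathcal E=\{(w,y):y^2=R(w)\}$. Its homology is generated by the two cycles around paths from $0$ to $w_\pm$. By Proposition \ref{prop-Phi}, the periods of $2K(w-a)\,dw/y$ lie in $4\pi i\mathbb Z$. Therefore
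\begin{equation}\label{M}
M(w,y)=\exp\left(-2K\int_{(0,0)}^{(w,y)}\frac{(w-a)\,dw}{y}\right)
\end{equation}
is a single-valued holomorphic function on $\mathcal E$ which depends only on $k$. It satisfies
$$
M(w,\pm r(w))=e^{\mp\Phi(w)},\qquad M(\bar w,\bar y)=\overline{M(w,y)},
$$
and its differential vanishes only where $w=a$.

\begin{proposition}\label{prop-three}
Let $\Lambda=\mu^3y$ with $y\in\C$, and let $w_1,w_2,w_3$ be the roots of $R(w)=y^2$, repeated according to multiplicity. The Floquet multipliers of \eqref{lin} over the period $L$ are $M(w_j,y)$, $j=1,2,3$. In particular,
\begin{equation}\label{product}
M(w_1,y)M(w_2,y)M(w_3,y)=1.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi=(p,q)^T\neq0$ solve \eqref{lax} with $\lambda\neq0$. Put $v=p^2-q^2$, $g=p^2+q^2$, and $h=2pq$. The first equation in \eqref{lax} gives
$$
v'=2\lambda g+2Uh,\qquad g'=2\lambda v,\qquad h'=-2Uv,
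$$
and the second gives
$$
-\Omega g=\lambda\left[(4\lambda^2+2U^2-c)v+2U'h\right]=\lambda\left(v''+6U^2v-cv\right).
$$
Differentiating, we see that $v$ solves \eqref{lin} with $\Lambda=2\Omega$. If $v\equiv0$, then $g$ and $h$ are constants with $\lambda g+Uh\equiv0$, which forces $g=h=0$ and $\Psi=0$. So $v\not\equiv0$. By \eqref{m2}, $M(w_j,y)$ is thus a Floquet multiplier whenever $w_j\in\mathcal D$.

For large $|y|$ the roots $w_j(y)$ are asymptotic to the three values of $y^{2/3}$, and
$$
\frac{d}{dy}\log M(w_j(y),y)=-\frac{4K(w_j-a)}{R'(w_j)}\sim-\frac{4K}{3w_j}.
$$
Hence no two of the three functions $M(w_j(y),y)$ coincide identically. So there is an open set of $y$ on which their values are distinct and all $w_j$ lie in $\mathcal D$. On this set, the characteristic polynomial of the monodromy matrix of \eqref{lin} equals $\prod_j(\zeta-M(w_j,y))$. The coefficients of both polynomials are entire in $y$, so they agree for all $y$. Finally, \eqref{product} is Liouville's formula, since \eqref{lin} has no term with $v''$.
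\end{proof}

\section{Lax spectrum: location and monotonicity}\label{sec-lax}

The function $G(w)=\bigl|\log|M(w,y)|\bigr|$ does not depend on the sign of $y$. It is continuous on $\C$ and equals $|\re\Phi|$ in $\mathcal D$. Both spectra are determined by its zero set
$$
Z=\{w\in\C:G(w)=0\}.
$$

For $w>0$, the function $\Phi$ is real, $\Phi'$ has the sign of $w-a$, and $\Phi(w)\to+\infty$ as $w\to\infty$. Thus $\Phi$ has no positive zero if $k\leq k_*$. If $k>k_*$, it has exactly one positive zero $w_*$, and
\begin{equation}\label{sign}
w_*>a,\qquad \Phi<0\ \text{ on }(0,w_*),\qquad \Phi>0\ \text{ on }(w_*,\infty).
\end{equation}
For $k\leq k_*$ we set $w_*=a$. We also define
$$
\theta_*=2K\int_a^0\frac{(s-a)\,ds}{\sqrt{-R(s)}}>0\quad\text{if }k<k_*,\qquad \theta_*=0\quad\text{if }k\geq k_*,
$$
and $D=|w_+-a|^2=(\alpha-a)^2+\beta^2$.

\begin{proposition}\label{prop-Z}
We have $Z=(-\infty,0]\cup\Gamma\cup\bar\Gamma$, where $\Gamma$ is a simple arc from $w_*$ to $w_+$. It has a parametrization $w(\theta)$, $\theta\in[\theta_*,2\pi]$, such that $\Phi(w(\theta))=i\theta$. For $\theta\in(\theta_*,2\pi)$ it is analytic and satisfies
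\begin{equation}\label{region}
a<\re w(\theta)<\alpha,\qquad \im w(\theta)>0,\qquad \re r(w(\theta))>0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The arc.} The differential in \eqref{M} is purely imaginary along the negative axis, so $(-\infty,0]\subset Z$. The only other real point of $Z$ is $w_*$, when $a>0$. Locally on $\mathcal E$, the set $|M|=1$ is the zero set of the real part of the holomorphic function $\log M$. This gives the following local description of $Z$.
\begin{itemize}
\item Near each of its points other than $0$, $a$ and $w_\pm$, the set $Z$ is a regular analytic curve. If $a>0$, it crosses the real axis transversally at $w_*$.
\item Exactly one arc ends at each of $w_\pm$. The same holds at $0$ if $a\neq0$.
\item If $a<0$, exactly one curve crosses the real axis at $a$. If $a=0$, three arcs leave the origin, at the angles $\pi$ and $\pm\pi/3$.
\item In the coordinate $w^{-1/2}$ at infinity, $\log M$ has a simple pole. Hence $Z$ coincides with the negative axis outside a large disk.
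\end{itemize}
The function $G$ is harmonic where it is positive, and it does not vanish on an open set. By the maximum principle, $Z$ contains no closed Jordan curve. The closure of $Z\cap\{\im w>0\}$ is therefore a compact one-dimensional manifold with boundary $\{w_*,w_+\}$ and without closed components. It is a single arc $\Gamma$.

\emph{The line $\re w=\alpha$.} We show that $G(w)>0$ for $w=\alpha+it$ with $t>0$, $t\neq\beta$. For $t>\beta$, on either side of the cut,
$$
\frac{d}{dt}\re\Phi=\pm\frac{2K\re\sqrt w}{\sqrt{t^2-\beta^2}}\left(1-\frac a{|w|}\right)\neq0,
$$
since $|w|>1>a$. As $\re\Phi(w_+)=0$, the claim follows for $t>\beta$. For $0<t<\beta$,
$$
\frac{d}{dt}\re\Phi=-\frac{2K\im\sqrt w}{\sqrt{\beta^2-t^2}}\left(1+\frac a{|w|}\right).
$$
This is negative near $t=\beta$ and changes sign at most once. If it does not change sign, then $\re\Phi>0$ on $(0,\beta)$. If it does, then $a<0$, so that $\re\Phi\geq0$ at $t=0$. In that case $\re\Phi$ first increases and then decreases to zero, and it is again positive on $(0,\beta)$.

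\emph{The parametrization.} The interior of $\Gamma$ thus lies in $\mathcal D$, on one side of the line $\re w=\alpha$. There $\Phi'\neq0$, so $\theta=\im\Phi$ is a regular parameter. Its values at $w_*$ and $w_+$ are $\theta_*$ and $2\pi$. With $y(\theta)=r(w(\theta))$, differentiation gives
\begin{equation}\label{flow}
\frac{dw}{d\theta}=\frac{iy}{2K(w-a)},\qquad \frac{dy}{d\theta}=\frac{iR'(w)}{4K(w-a)}.
\end{equation}
This system is regular at $(w_+,0)$, where $R'(w_+)=2i\beta w_+$. Hence $w$ and $y$ are analytic at $\theta=2\pi$, and
\begin{align}
y(\theta)&=\frac{\beta(1-aw_+)}{2KD}(2\pi-\theta)+O(|2\pi-\theta|^2),\label{yend}\\
w_+-w(\theta)&=\frac{\beta\left[\beta(1-a^2)+i\left(\alpha(1+a^2)-2a\right)\right]}{8K^2D^2}(2\pi-\theta)^2+O(|2\pi-\theta|^3).\label{wend}
\end{align}
By \eqref{ineq}, the coefficient in \eqref{wend} has positive real and imaginary parts. In particular, the interior of $\Gamma$ lies in $\re w<\alpha$.

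For $\re w<\alpha$ and $\im w>0$, the two factors of $r$ in \eqref{Phi} have arguments in $(0,\pi/2)$ and $(-\pi/2,0)$, respectively. So $\re r>0$ there. By \eqref{flow},
$$
\frac{d}{d\theta}\im\left[(w-a)^2\right]=\frac{\re y}{K}>0.
$$
The quantity $\im[(w-a)^2]$ vanishes at $w_*$ and is positive at $w_+$. Therefore $\theta$ increases from $w_*$ to $w_+$, and $\re w>a$ in the interior of $\Gamma$.
\end{proof}

\begin{theorem}\label{thm-lax}
The Lax spectrum of the waveform \eqref{wave} is
$$
i\R\cup[-|\lambda_1|,|\lambda_1|]\cup\left\{\lambda:\ \lambda^2\in\lambda_1^2+\tfrac14\mu^2(\Gamma\cup\bar\Gamma)\right\}.
$$
The last set consists of four arcs, one in each quadrant. They join the complex roots of $P$ to the points $\pm\lambda_*$, where $\lambda_*^2=\lambda_1^2+\mu^2w_*/4$. If $k>k_*$, then $\lambda_*^2>\lambda_1^2$. If $k\leq k_*$, then $4\lambda_*^2=c-2\langle U^2\rangle\leq4\lambda_1^2$.
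\end{theorem}

\begin{proof}
By \eqref{m2}, the spectral radius of $T(\lambda(w))$ is $e^{G(w)/2}$ for $w\in\mathcal D$. The substitution $(p,q)\mapsto(q,-p)$ shows that $T(-\lambda)$ is similar to $T(\lambda)$. By continuity, the formula for the spectral radius holds for all $\lambda$, with $w$ given by \eqref{wdef}. So the Lax spectrum is the preimage of $Z$, and Propositions \ref{prop-Phi} and \ref{prop-Z} complete the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm-lax} is the hypothesis of \cite[Theorem 2]{CP}. It should be compared with the descriptions in \cite{LS1,LS2,HHV}. The topology of $Z$ alone does not determine the shape of the instability bands, because the cubic $R$ is not injective on $Z$ in general. For that we need the next proposition.
\end{remark}

\begin{proposition}\label{prop-mono}
Write $w(\theta)-a=z=X+iY$ and $\rho=|z|^2$. On $(\theta_*,2\pi)$ we have
$$
\frac{dX}{d\theta}>0,\qquad \frac{dY}{d\theta}\geq0,\qquad \frac{d\rho}{d\theta}>0 .
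$$
\end{proposition}

\begin{proof}
A dot will denote $2K\,d/d\theta$. Put $A=R'(a)$ and $B=R(a)$. Then
\begin{equation}\label{ABD}
B=aD,\qquad D-A=2a(\alpha-a),\qquad 2D-A=1-a^2>0.
\end{equation}
By \eqref{flow},
$$
\dot z^2=-H,\qquad H=\frac{R(a+z)}{z^2}=z+3a-2\alpha+\frac Az+\frac B{z^2},
$$
and $H\neq0$ in the interior of $\Gamma$. The real and imaginary parts give
\begin{equation}\label{XY}
\dot Y^2-\dot X^2=\re H,\qquad 2\dot X\dot Y=-\frac{YW}{\rho^2},\qquad W=\rho^2-A\rho-2BX.
\end{equation}
Recall that $X>0$ and $Y>0$ by \eqref{region}. By \eqref{wend}, both $\dot X$ and $\dot Y$ are positive for $\theta<2\pi$ close to $2\pi$.

We first record three identities which hold wherever $W=0$. By \eqref{ABD}, the equation $W=0$ can be written as
\begin{equation}\label{id1}
2aD(\re w-\alpha)=(\rho-D)(\rho+D-A).
\end{equation}
At such a point $H$ is real. The real cubic $\zeta\mapsto R(a+\zeta)-H\zeta^2$ has the roots $z$, $\bar z$ and $-B/\rho$. Taking their sum, we find
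\begin{equation}\label{id2}
H=2(\re w-\alpha)+\frac{a(\rho-D)}{\rho}.
\end{equation}
Combining \eqref{id1} and \eqref{id2} gives
\begin{equation}\label{id3}
aD\rho H=(\rho-D)\left[\left(\rho+a(\alpha-a)\right)^2+a^2\beta^2\right].
\end{equation}

\emph{Monotonicity of $X$.} Suppose that $\dot X=0$ at some point. There $W=0$ and $H=\dot Y^2>0$. Since $\re w<\alpha$, identity \eqref{id2} gives $a(\rho-D)>0$. Then \eqref{id1}, multiplied by $a$, gives
$$
\rho<A-D=-2a(\alpha-a).
$$
Hence $a<0$, so $\rho<D$, and therefore $2\rho<A$. Differentiating the second equation in \eqref{XY} at this point yields
$$
\ddot X=\frac{Y^2(A-2\rho)}{\rho^2}>0.
$$
Thus critical points of $X$ can occur only if $a<0$, and all of them are strict local minima. But for $a<0$ we have $X(\theta_*)=0$ and $X>0$ afterwards, so a strict local minimum would be preceded by a local maximum. Hence $X$ has no critical points, and $\dot X>0$.

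\emph{Monotonicity of $Y$.} At a point where $\dot Y=0$, we have $W=0$ and $H=-\dot X^2<0$. Differentiating the second equation in \eqref{XY} now yields
$$
\ddot Y=-\frac{YS}{\rho^2},\qquad S=(2\rho-A)X-B.
$$
Suppose that $\dot Y<0$ somewhere. Since $Y(\theta_*)=0$, $Y>0$, and $\dot Y>0$ near $2\pi$, the set $\{\dot Y<0\}$ has a component $(\theta',\theta'')$ with $\theta_*<\theta'<\theta''<2\pi$. At its endpoints $\dot Y=0$, and $\ddot Y(\theta')\leq0\leq\ddot Y(\theta'')$. So
\begin{equation}\label{S}
S(\theta')\geq0\geq S(\theta'').
\end{equation}

If $a\leq0$, then \eqref{id3} gives $\rho\geq D$ at $\theta''$. By \eqref{ABD}, $2\rho-A>0$ there and $B\leq0$. Hence $S(\theta'')>0$, which contradicts \eqref{S}.

If $a>0$, then at both endpoints $X=\rho(\rho-A)/(2B)>0$ with $B>0$, so that $\rho>\max(A,0)$. In this range, $\rho(\rho-A)$ and $2\rho-A$ are positive and increasing functions of $\rho$. Thus $X(\theta')<X(\theta'')$ implies $\rho(\theta')<\rho(\theta'')$, and then $S(\theta')<S(\theta'')$. This again contradicts \eqref{S}.

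Therefore $\dot Y\geq0$, and $\dot\rho=2X\dot X+2Y\dot Y>0$.
\end{proof}

\section{Stability spectrum: shape of the bands and dominant instability}\label{sec-stab}

Equation \eqref{lin} has a nonzero bounded solution exactly when it has a multiplier of modulus one. By Propositions \ref{prop-three} and \ref{prop-Z}, the stability spectrum is $\mu^3\sigma_k$, where
\begin{equation}\label{sigma}
\sigma_k=\{y:y^2\in R(Z)\}=i\R\cup\left\{\pm y(\theta),\ \pm\overline{y(\theta)}:\ \theta\in[\theta_*,2\pi]\right\}.
\end{equation}
Here $y(\theta)=r(w(\theta))$, extended by continuity to the endpoints. We have $y(2\pi)=0$ and $\re y>0$ on $(\theta_*,2\pi)$. The point $\Lambda=\mu^3y(\theta)$ has the Floquet multiplier $e^{-i\theta}$. For $k>k_*$, the number
$$
y_*=y(0)=\sqrt{R(w_*)}>0
$$
gives a real co-periodic eigenvalue $\mu^3y_*$. The next three propositions describe the curve $y(\theta)$.

\begin{proposition}\label{prop-uni}
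There is $\theta_{\max}\in[\theta_*,2\pi)$ such that $\re y$ increases strictly on $[\theta_*,\theta_{\max}]$ and decreases strictly on $[\theta_{\max},2\pi]$. A point $\theta\in(\theta_*,2\pi)$ is critical for $\re y$ if and only if $\theta=\theta_{\max}$, and this is equivalent to
\begin{equation}\label{circle}
|w(\theta)-a|^2=\tfrac13R'(a).
\end{equation}
\end{proposition}

\begin{proof}
We have $R'(a+z)/z=3z+R''(a)+A/z$. So \eqref{flow} gives
\begin{equation}\label{rey}
\frac{d}{d\theta}\re y=\frac{Y(A-3\rho)}{4K\rho}.
\end{equation}
Here $Y>0$, and $\rho$ increases strictly by Proposition \ref{prop-mono}. Its final value is $D$, and $3D>A$ by \eqref{ABD}. The claims follow.
\end{proof}

\begin{proposition}\label{prop-cross}
Let $y\in\sigma_k$ with $\re y>0$.
\begin{itemize}
\item[(a)] If $y\notin\R$, then exactly one root of $R(w)=y^2$ lies in $Z$, and this root is simple.
\item[(b)] If $y\in\R$, then $k>k_*$ and $y=y_*$.
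\end{itemize}
\end{proposition}

\begin{proof}
Since $y^2\notin(-\infty,0]$, no root lies in $(-\infty,0]$. A root $w_j\in Z$ therefore lies in $\Gamma\cup\bar\Gamma$, and $r(w_j)=y$ by \eqref{region}. By \eqref{product}, if two roots, counted with multiplicity, lie in $Z$, then all three do.

(a) Suppose that all three roots lie in $Z$. As $y^2\notin\R$, none of them is real and no two are conjugate. Replace each root in $\bar\Gamma$ by its conjugate. This gives three interior points of $\Gamma$ at which $\re r=\re y$, and distinct roots give distinct points.

By Proposition \ref{prop-uni}, $\re r$ takes each value at most twice on $\Gamma$. Hence there is a multiple root, and $R'$ vanishes at the corresponding point of $\Gamma$. By \eqref{flow} and Proposition \ref{prop-uni}, this point is $w(\theta_{\max})$. The maximum of $\re r$ on $\Gamma$ is attained only once, so all three roots coincide. They are then equal to the real number $2\alpha/3$, a contradiction.

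(b) If a nonreal root lies in $Z$, then so does its conjugate, and hence so does the third root, which is real. In any case, therefore, $Z$ contains a real root. This root is positive, so $k>k_*$ and the root is $w_*$.
\end{proof}

The second threshold comes from the following statement. Let $\hat w=2\alpha/3$ be the inflection point of $R$, so that
\begin{equation}\label{cubic}
R(\hat w+t)=R(\hat w)+\left(1-\tfrac43\alpha^2\right)t+t^3.
\end{equation}

\begin{proposition}\label{prop-thr}
We have $k_*<k_{**}$, and the following holds.
\begin{itemize}
\item[(a)] If $k_*<k<k_{**}$, then $R'>0$ on $[0,\infty)$.
\item[(b)] If $k=k_{**}$, then $w_*=\hat w=1/\sqrt3$ and $R'(w_*)=0$.
\item[(c)] If $k>k_{**}$, then $w_*>\hat w$ and $R'(w_*)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) holds because $R'(w)=3w^2-4\alpha w+1$ and $\alpha<\sqrt3/2$. If $y>0$ and the roots $w_1,w_2,w_3$ of $R(w)=y^2$ are real, then they are positive, and \eqref{product} becomes
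\begin{equation}\label{sum}
\Phi(w_1)+\Phi(w_2)+\Phi(w_3)=0.
\end{equation}

Let $k=k_{**}$. By \eqref{cubic}, $\hat w=1/\sqrt3$ is a triple root of $R(w)=R(\hat w)$. So \eqref{sum} gives $\Phi(\hat w)=0$. Since $\Phi$ has a positive zero only for $k>k_*$, this proves both $k_*<k_{**}$ and (b).

Let $k>k_{**}$, and put $\ell=\sqrt{4\alpha^2/3-1}>0$. The roots of $R(w)=R(\hat w)$ are $\hat w$ and $\hat w\pm\ell$. Suppose that $w_*\leq\hat w$. Then $a<\hat w$ and $\Phi(\hat w)\geq0$ by \eqref{sign}. For $0<t<\ell$ we have
$$
0<R(\hat w+t)<R(\hat w-t),\qquad \hat w+t-a>|\hat w-t-a|,
$$
and so $\Phi'(\hat w+t)>\Phi'(\hat w-t)$. Integration over $(0,\ell)$ gives
$$
\Phi(\hat w-\ell)+\Phi(\hat w)+\Phi(\hat w+\ell)>3\Phi(\hat w)\geq0,
$$
contrary to \eqref{sum}. Thus $w_*>\hat w$.

Next let $\xi=\hat w+\ell/\sqrt3$ be the larger critical point of $R$. The roots of $R(w)=R(\xi)$ are $\xi$, $\xi$, and a number $\xi'\in(0,\xi)$. If $w_*\geq\xi$, then \eqref{sign} gives $2\Phi(\xi)+\Phi(\xi')<0$, again contrary to \eqref{sum}. Hence $\hat w<w_*<\xi$, and $R'<0$ on this interval.
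\end{proof}

We can now state and prove the main results.

\begin{theorem}\label{thm-shape}
For every wave \eqref{wave} of cnoidal type, the stability spectrum is $\mu^3\sigma_k$, where the set $\sigma_k$ in \eqref{sigma} depends only on $k$. The curve $y(\theta)$ is regular and has no self-intersections at nonreal points with $\re y>0$. It has the following form.
\begin{itemize}
\item[(i)] If $0<k<k_*$, it is a simple arc in the open first quadrant from $i\sqrt{-R(a)}$ to $0$. The instability bands form a figure-$8$.

\item[(ii)] If $k=k_*$, it is a simple loop in the open first quadrant which starts and ends at $0$. The bands form four loops which meet only at the origin.

\item[(iii)] If $k_*<k<k_{**}$, there is a unique $\theta_1\in(0,2\pi)$ with $y(\theta_1)=y(0)=y_*$. On $(0,\theta_1)$ the curve is a simple loop in $\{\re y>y_*,\ \im y>0\}$. On $(\theta_1,2\pi)$ it is a simple arc in $\{0<\re y<y_*,\ \im y<0\}$. The bands form a figure-$\infty$ with two more loops attached at each of the points $\pm y_*$.

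\item[(iv)] If $k_{**}\leq k<1$, then $\re y$ decreases strictly from $y_*$ to $0$, and $\im y<0$ on $(0,2\pi)$. The bands form a figure-$\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion was proved in \eqref{sigma}. At a nonreal point with $\re y>0$, Proposition \ref{prop-cross}(a) shows that only one value of $\theta$ corresponds to this point and that $R'(w(\theta))\neq0$. So the curve is regular there by \eqref{flow}. By \eqref{yend}, if $a\neq0$, then
\begin{equation}\label{imend}
\im y(\theta)\ \text{ has the sign of }-a\ \text{ for }\theta<2\pi\text{ close to }2\pi.
\end{equation}

Let $k\leq k_*$. By Proposition \ref{prop-cross}(b), $\im y$ does not vanish on $(\theta_*,2\pi)$. If $k<k_*$, then $y(\theta_*)=i\sqrt{-R(a)}$, so $\im y>0$. If $k=k_*$, then $w(\theta)\to0$ with $\arg w(\theta)\to\pi/3$ as $\theta\to0$. Hence $y(\theta)\to0$ with $\arg y(\theta)\to\pi/6$, and again $\im y>0$. This proves (i) and (ii).

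Let $k_*<k<k_{**}$. By Proposition \ref{prop-thr}(a), the equation $R(w)=y_*^2$ has the simple real root $w_*$ and two nonreal roots $w_1$ and $\bar w_1$, with $\im w_1>0$. Since $M(w_*,y_*)=1$, identity \eqref{product} reads $|M(w_1,y_*)|^2=1$. So $w_1=w(\theta_1)$ for some $\theta_1\in(0,2\pi)$, and $y(\theta_1)=y_*$.

By Proposition \ref{prop-uni}, $\re y>y_*$ on $(0,\theta_1)$ and $\re y<y_*$ on $(\theta_1,2\pi)$. By Proposition \ref{prop-cross}(b), $\im y$ does not vanish on either interval. It is positive on the first, because \eqref{flow} gives
$$
\frac{dy}{d\theta}(0)=\frac{iR'(w_*)}{4K(w_*-a)},\qquad \frac{R'(w_*)}{w_*-a}>0 .
$$
It is negative on the second by \eqref{imend}. This proves (iii).

Let $k\geq k_{**}$. Expanding $R'(a)$ about $w_*$ and using Proposition \ref{prop-thr}(b,c), we find
$$
3\rho(0)-A=3(w_*-a)^2-R'(a)=-R'(w_*)+6(w_*-\hat w)(w_*-a)\geq0.
$$
By Proposition \ref{prop-mono} and \eqref{rey}, $\re y$ decreases strictly on $[0,2\pi]$. Hence $y(\theta)\neq y_*$ for $\theta>0$, and $\im y$ does not vanish on $(0,2\pi)$ by Proposition \ref{prop-cross}(b). It is negative by \eqref{imend}. This proves (iv).
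\end{proof}

\begin{theorem}\label{thm-dom}
For every wave \eqref{wave} of cnoidal type, the maximum of $\re\Lambda$ over the stability spectrum is attained as follows.
\begin{itemize}
\item[(i)] If $k<k_{**}$, it is attained only at the two nonreal points $\mu^3y(\theta_{\max})$ and $\mu^3\overline{y(\theta_{\max})}$, where $\theta_{\max}$ is the unique solution of \eqref{circle} in $(\theta_*,2\pi)$. The corresponding eigenfunctions are not co-periodic.

\item[(ii)] If $k\geq k_{**}$, it is attained only at the real co-periodic eigenvalue $\mu^3y_*$. At $k=k_{**}$ this eigenvalue equals $3^{-3/4}\mu^3$.
\end{itemize}
\end{theorem}

\begin{proof}
For $k\leq k_*$, the function $\re y$ vanishes at both ends of $[\theta_*,2\pi]$. For $k_*<k<k_{**}$, it takes the same value at $0$ and at $\theta_1$. In both cases $\theta_{\max}$ is an interior point, and $y(\theta_{\max})\notin\R$ by Theorem \ref{thm-shape}. By Proposition \ref{prop-cross}(a), the only multiplier of modulus one at this point is $e^{-i\theta_{\max}}\neq1$. This proves (i).

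Part (ii) follows from Theorem \ref{thm-shape}(iv). At $k=k_{**}$ we have $y_*^2=R(1/\sqrt3)=3^{-3/2}$.
\end{proof}

\begin{remark}
At $k=k_{**}$, the curve $\mathcal E$ is $y^2=(w-1/\sqrt3)^3+3^{-3/2}$, so its period lattice is hexagonal. The four additional loops in Theorem \ref{thm-shape}(iii) thus disappear exactly when the rhombic lattice of the wave becomes hexagonal.
\end{remark}

\begin{remark}
The moduli $0.75$ and $0.9$ used in \cite[Figure 1]{CP} belong to case (i) of Theorem \ref{thm-shape}. The moduli $0.91$, $0.93$ and $0.95$ belong to case (iii), and $0.97$ belongs to case (iv). The cascade reported in \cite[Section 5]{CP} for $b\neq0$ is the same one, since only $k$ matters.
\end{remark}

\section{Conclusion}\label{sec-concl}

The transition from figure-$8$ to figure-$\infty$ in the focusing mKdV equation takes place in two steps. At $K=2E$, the real co-periodic eigenvalue is born and the bands acquire six loops. At $k=\cos(\pi/12)$, four of these loops disappear and the same eigenvalue becomes dominant. Neither the type of the bands nor the type of the dominant mode changes again as $k\to1$. The results hold for all waves of cnoidal type. They carry over to the focusing Gardner equation, which reduces to \eqref{mkdv} by a constant shift of $u$ and a Galilean transformation.

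The identity \eqref{product} holds for every generalized KdV equation, whereas the monotonicity in Proposition \ref{prop-mono} relies on integrability. We leave open whether the two thresholds persist for non-integrable nonlinearities, and whether the final change of shape then still coincides with the change of the dominant mode.

\end{document}
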